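\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hE}{\hat{\mathcal{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
\textbf{\LARGE Uniform Convergence in\\[4pt] Adaptive Perturbation Method}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The adaptive perturbation method expands around the part of a Hamiltonian that is diagonal in a Fock basis.
For the interaction $\lambda_1x^4/6+\lambda_2x^6/120$, its second order is known to be accurate to 2 percent on a sample of levels and couplings.
We treat all orders, all levels, and all non-negative couplings.
We prove that the series diverges whenever the interaction is present.
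We then give explicit weights for the first $K$ orders that restore convergence to the exact spectrum.
The relative deviation is at most $C\exp(-K^{\alpha})$ for any $\alpha<2/5$, and for any $\alpha<3/5$ when $\lambda_2=0$.
The weights and the constant $C$ are the same for every level, frequency, and coupling.
The bound proved for the optimized delta expansion of the quartic model has the exponent $1/3$ and holds for one level at a time.
\end{abstract}

\section{Introduction}

The weak-coupling series of an anharmonic oscillator diverges \cite{BW}.
Its low orders lose their accuracy when the coupling grows, and also when the level grows at a fixed coupling.
The {\it adaptive perturbation method} \cite{Weinstein}, which goes back to the operator method of Ref.~\cite{FK}, is designed for both regions.
It keeps the whole diagonal of the Hamiltonian in the solvable part and fits the frequency of the Fock basis to each level.
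Every order is then a finite algebraic expression.

Ma computed the second order for the interaction $\lambda_1x^4/6+\lambda_2x^6/120$ \cite{Ma2}.
For the eight lowest levels and six sets of parameters, the deviation from a numerical solution was below $1\%$ at $\lambda_2=0$ and below $2\%$ otherwise.
The third order improves most of the tested levels, but it worsens the two lowest ones when $\lambda_2\neq0$ \cite{Ma3}.
Weinstein argued, without a proof, that the series converges \cite{Weinstein}.
His argument was an analogy with the convergent expansion of Halliday and Suranyi \cite{HS}, which splits the Hamiltonian differently.
This leaves the question that we answer here: {\it Can finitely many adaptive orders reach any prescribed accuracy for the whole spectrum and all couplings at once?}

The closest rigorous result concerns another scheme, the order-dependent mapping or optimized delta expansion \cite{SZ,ZJ}.
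Guida, Konishi, and Suzuki proved that it converges for a fixed level of the quartic oscillator, uniformly in the coupling \cite{GKS}.
Their bound at order $K$ decreases as $\exp(-cK^{1/3})$, with constants that depend on the level.
More recent approaches use a convergent series inside a finite box \cite{Edery} or refined trial functions \cite{DT}.
They give excellent numerical values for low levels.
To our knowledge, none of these schemes has an error bound that tends to zero uniformly in the level.

We show that the answer is {\it no} for the plain sum and {\it yes} for a weighted sum.
The plain series diverges for every level and every non-zero interaction.
With explicit weights, the same coefficients converge {\it uniformly in the level and in the couplings}, including the massless case.
The exponent $1/3$ improves to any number below $3/5$ for the quartic model.
With the sextic term, any exponent below $2/5$ is reached.
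All of our results are analytical.

\section{Adaptive Perturbation Method}
\label{sec:method}

We consider
\begin{equation}
H=\frac{p^2}{2}+\omega^2\frac{x^2}{2}+\lambda_1\frac{x^4}{6}+\lambda_2\frac{x^6}{120},
\end{equation}
where $\omega^2,\lambda_1,\lambda_2\ge0$ are not all zero.
The exact levels are $E_0<E_1<\cdots$.
Put $x=(A^\dagger+A)/\sqrt{2\gamma}$ and $p=i\sqrt{\gamma/2}\,(A^\dagger-A)$, and let $|k\rangle$ be the eigenstates of $N=A^\dagger A$.
Let $H_0$ be the diagonal of $H$ in this basis, and let $V=H-H_0$.
For the $n$-th level, $\gamma$ minimizes $\langle n|H|n\rangle$ and is kept fixed at all orders \cite{Weinstein,Ma2}.

We write $E_n^{(k)}$ for the coefficient of $z^k$ in the Rayleigh--Schr\"odinger series of $H_0+zV$.
It is a finite sum, because $V$ changes $N$ by at most six.
Since $E_n^{(1)}=0$, the approximation of Ref.~\cite{Ma2} is $E_n^{(0)}+E_n^{(2)}$.\footnote{The diagonal element of $(A+A^\dagger)^6$ is $20n^3+30n^2+40n+15$. Refs.~\cite{Ma2,Ma3} have 29 in place of 30. We use the exact diagonal.}

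We take $m=2$ for the class $\lambda_2=0$ and $m=3$ for the general class, and set
\begin{equation}
\sigma=\frac{m+1}{2m};\qquad \beta=\frac{\sigma}{m-1}.
\end{equation}
Thus $\beta=3/4$ or $\beta=1/3$.
Fix a number $1<a<2$.
For an order $K\ge2$, define
\begin{gather}
s=K^{-1/(1+a\beta)};\qquad b=(\ln K)^{-1/3};\qquad s_0=e^{-1/b^2};\nonumber\\
z_K(u)=1-(1-u)\Big(1-\frac{u}{1+s}\Big)^{a-1}\Big(1-\frac{u}{1+s_0}\Big)^{b-a};\label{map}\\
W_{K,k}=\sum_{j=0}^K\,[u^j]\,z_K(u)^k.\nonumber
\end{gather}
The symbol $[u^j]$ extracts a Taylor coefficient at $u=0$.
This is an order-dependent mapping in the sense of Ref.~\cite{SZ}, applied to $z$ rather than to a coupling constant.

\begin{theorem}\label{conv}
For every $0<\alpha<a\beta/(1+a\beta)$ there is a constant $C$, depending only on $m$, $a$, and $\alpha$, such that
\begin{equation}
\bigg|\frac{1}{E_n}\sum_{k=0}^KW_{K,k}E_n^{(k)}-1\bigg|\le C\exp(-K^\alpha)
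\end{equation}
for all $K\ge2$, all $n\ge0$, and all $\omega,\lambda_1,\lambda_2$ in the class.
Taking $a$ close to 2 gives any $\alpha<3/5$ for $m=2$ and any $\alpha<2/5$ for $m=3$.
\end{theorem}

Hence a relative accuracy of $10^{-D}$ for the entire spectrum needs only $O(D^{1/\alpha})$ orders.
The weights cannot be dropped.

\begin{theorem}\label{div}
For every $n$ and every fixed $\gamma>0$,
\begin{equation}
\limsup_{k\to\infty}\big|E_n^{(k)}\big|^{1/k}\ge
\begin{cases}5/3,&\lambda_1>0,\ \lambda_2=0;\\ 11/5,&\lambda_2>0.\end{cases}
\end{equation}
\end{theorem}

For the proofs, we rescale $x\to x/\sqrt\gamma$ and put
\begin{equation}
J=p^2+x^2=2N+1;\qquad \nu=2n+1;\qquad h=1/\nu.
\end{equation}
Then $2(H_0+zV)/\gamma$ becomes $L(z)=(1-z)L_0+zL_1$, where
\begin{gather}
L_1=p^2+U(x);\qquad U=g_1x^2+g_2x^4+g_3x^6;\nonumber\\
L_0=d(J)=\frac{1+g_1}{2}J+\frac{3g_2}{8}(J^2+1)+\frac{5g_3}{16}(J^3+5J).
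\end{gather}
Here $g_1=\omega^2/\gamma^2$, $g_2=\lambda_1/(3\gamma^3)$, and $g_3=\lambda_2/(60\gamma^4)$.
The condition on $\gamma$ reads
\begin{equation}\label{gapeq}
g_1+\frac32\Big(\nu+\frac1\nu\Big)g_2+\frac{15}{8}(\nu^2+5)g_3=1 .
\end{equation}
It implies $d(\nu)\le\nu$.
We always restrict the operators to states of the same parity as $n$.

The operator $L_0$ is the average of $e^{i\pi jN/4}L_1e^{-i\pi jN/4}$ over $j=0,1,2,3$.
Therefore $0\le L_1\le4L_0$.
Fix $0<\epsilon<1/2$ with $a(\pi/2+\arcsin\epsilon)<\pi-\epsilon$, and define
\begin{equation}
\Omega=\{z\ne1:\ \mathrm{dist}(z,[0,1])<\delta,\ |\arg(1-z)|<\pi-\epsilon\}.
\end{equation}
We will decrease $\delta>0$ finitely many times.
Until the end of Sec.~\ref{sec:weights}, $\delta$ and the positive constants $C,c$ are independent of $n$, $z$, $K$, and the couplings.
For $z\in\Omega\cup\{1\}$ and numbers $0\le y_1\le4y_0$,
\begin{equation}\label{ell}
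|(1-z)y_0+zy_1|\ge c\,\big(|1-z|y_0+|z|y_1\big).
\end{equation}
For $|z|\le1/10$ this is the triangle inequality.
Otherwise the angle between $z$ and $1-z$ is below $\pi-\epsilon/2$ when $\delta$ is small.

Hence $L(z)$, defined on the form domain of $L_0$, is locally a constant phase times a holomorphic family of type (B) in $\Omega$, with compact resolvent.
We use two standard consequences \cite[Ch.~VII]{Kato}.
The number of eigenvalues inside a contour is constant as long as none meets the contour.
If this number is one, the eigenvalue is holomorphic.

\section{Spectrum for Real $z$}

\subsection{Size of the Levels}

For $0\le z\le1$, we label the eigenvalues increasingly as $\Lambda_j(z)$, with $j$ of the parity of $n$.
Thus $\Lambda_n(0)=d(\nu)$ and $\gamma\Lambda_n(1)/2=E_n$.
We define $\cE(z)=h\Lambda_n(z)$.

\begin{lemma}\label{size}
Each $\Lambda_j$ is continuous in $(z,g_1,g_2,g_3)$, and $c\le\cE(z)\le4$.
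\end{lemma}

\begin{proof}
The form $L(z)$ is a combination of fixed non-negative forms with continuous non-negative coefficients.
The min--max principle over Schwartz functions gives upper semicontinuity.
At nearby parameters, each coefficient is at least $1-o(1)$ times its value, which gives lower semicontinuity.
The upper bound follows from $L(z)\le4L_0$.

Put $X=\sqrt h\,x$, $Y=\sqrt h\,p$, and $G_j=g_j\nu^{j-1}$.
Then $hL_1=Y^2+\sum_jG_jX^{2j}$.
By Eq.~\eqref{gapeq}, $G=\sum_jG_j$ lies in $[4/45,1]$.
For $0<\theta\le1$ and $j=1,2,3$ we have $X^{2j}\ge\theta^2X^2-\theta^3$.
Together with $L_0\ge J/2$, this gives
\begin{equation}\label{lower}
hL(z)\ge\tfrac12(Y^2+G\theta^2X^2)-\theta^3 .
\end{equation}
Hence $\cE\ge\sqrt G\,\theta/2-\theta^3$, and we take $\theta$ small.
\end{proof}

\subsection{Decay in the Fock Space}

We allow $z\in\Omega\cup\{1\}$ in this subsection, since the estimates are needed again later.
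In the Bargmann representation, $\psi=\sum_kc_k|k\rangle$ becomes $f(w)=\sum_kc_kw^k/\sqrt{h^kk!}$.
We have $\sqrt hA^\dagger=w$ and $\sqrt hA=h\partial$.
The function $|f|e^{-|w|^2/2h}$ is at most $\|\psi\|$ and vanishes at infinity.
Normal ordering gives $hL(z)=P(w,h\partial)$, with a polynomial $P(w,\xi)=(1-z)P_0+zP_1$.

At $\xi=\bar w$ and $w=(X-iY)/\sqrt2$, we have $P_1=Y^2+\sum_{j=0}^m\tilde G_jX^{2j}$.
Here $0\le\tilde G_j-G_j\le Ch$ and $G_0=0$.
The function $P_0$ is the average of four rotations of $P_1$.
Differentiating term by term shows that, at $\xi=\bar w$,
\begin{equation}\label{symb}
P_1\le4P_0;\qquad |w|^2\le C(1+P_i);\qquad |\partial_\xi^kP_i|\le C(1+P_i)^{1-k/2m}.
\end{equation}

Let $\Phi=|w|^2/2+\chi(w)$ and $\ell\ge\sqrt h$.
Suppose that $\chi$ is real and has Lipschitz constant at most $\ell$ on the disc of radius $h/\ell$ around $w$.
Cauchy's estimate for $\zeta\mapsto f(w+\zeta)e^{-\bar w\zeta/h}$ bounds $|(h\partial-\bar w)^kf(w)|e^{-\Phi(w)/h}$ by $e^{3/2}k!\,\ell^k$ times the supremum of $|f|e^{-\Phi/h}$ on this disc.
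Expanding any polynomial $T$ in $\xi$ around $\bar w$ therefore gives
\begin{equation}\label{cauchy}
\big|T(w,h\partial)f-T(w,\bar w)f\big|e^{-\Phi/h}
\le C\sum_{k\ge1}\ell^k|\partial_\xi^kT(w,\bar w)|\sup_{\rm disc}|f|e^{-\Phi/h}.
\end{equation}

Now let $f$ be an eigenfunction of $hL(z)$ with eigenvalue $|E|\le5$, and let $w$ maximize $|f|e^{-\Phi/h}$.
Suppose $\ell\le\theta(1+|w|)^{1/m}$ with $\theta\le1$.
Eqs.~\eqref{ell}, \eqref{symb}, and \eqref{cauchy} give $|P-E|\le C\theta(1+|P|)$ at $(w,\bar w)$.
Hence there is a constant $\theta_0>0$ such that
\begin{equation}\label{loc}
|P(w,\bar w)-E|\le C\theta\quad\text{and}\quad|w|\le C\qquad\text{if }\theta\le\theta_0 .
\end{equation}

\begin{lemma}\label{tail}
A normalized eigenvector $\psi$ of $hL(z)$ with eigenvalue $|E|\le5$ is a Schwartz function.
There is a constant $C_1$ such that $\|L_0\,1_{J>M}\,\psi\|\le C\exp(-cM^\sigma)$ for $M\ge C_1\nu$.
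\end{lemma}

\begin{proof}
Take $\chi=-\frac12\theta_0\min(|w|,R)^{2\sigma}$ and $\ell=\theta_0(1+|w|)^{1/m}$.
At a maximum point, either $\ell<1$ or Eq.~\eqref{loc} applies.
In both cases $|w|\le C$, so the maximum is at most $e^{C/h}$, uniformly in $R$.
Let $R\to\infty$ and apply Cauchy's estimate on the circle $|w|^2=hk$.
Stirling's formula gives
$|c_k|\le Ck^{1/4}\exp(C\nu-\frac12\theta_0\nu^{1-\sigma}k^\sigma)$.
For large $k/\nu$ this is at most $C\exp(-ck^\sigma)$, while $d(2k+1)\le Ck^3$.
\end{proof}

\subsection{Absence of Level Crossing}

The operator $L(z)$ has order up to six, so Sturm--Liouville theory does not exclude a crossing.
A crossing could connect the series to a wrong level.
We show that an eigenfunction cannot vanish to second order at the origin.
A similar strategy is used for the fractional Laplacian in Ref.~\cite{FLS}.

\begin{lemma}\label{simple}
The eigenvalue $\Lambda_n(z)$ is simple for $0\le z\le1$.
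\end{lemma}

\begin{proof}
At $z=0$, the function $d$ is increasing.
If $z=1$ or $g_2=g_3=0$, the equation has second order.
We exclude these cases and put $t=1-z$.

{\it The levels $n=0,1$.}
A unit vector orthogonal to $|n\rangle$ has $\langle J\rangle\ge\nu+4$ and $\langle L_0\rangle>d(\nu)$.
If $\langle x^2\rangle<4$, then $\langle p^2\rangle>\nu\ge d(\nu)$.
Otherwise Jensen's inequality gives $\langle U\rangle\ge4g_1+16g_2+64g_3$.
This exceeds $d(\nu)$, which by Eq.~\eqref{gapeq} equals $g_1+\frac94g_2+\frac{15}2g_3$ for $n=0$ and $3g_1+\frac{45}4g_2+\frac{105}2g_3$ for $n=1$.
Hence $\langle L(z)\rangle>d(\nu)\ge\Lambda_n(z)$, and the eigenvalue is simple.

{\it A lower bound for $n\ge2$.}
Write $L(z)=F(J)+D(x)+F_2$, with $D=z(U-x^2)$ and $F(\mu)=F_1\mu+F_2\mu^2+F_3\mu^3$.
Since $\nu\ge5$, Eq.~\eqref{gapeq} gives $g_2\le5/39$ and $g_3\le4/225$.
Thus
\begin{equation}\label{Fs}
F_1\ge z+\frac t2;\qquad F_2=\frac{3tg_2}{8}\le\frac t{20};\qquad F_3=\frac{5tg_3}{16}\le\frac t{180}.
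\end{equation}
Suppose that the eigenvalue is degenerate.
Then there is a real eigenfunction $\psi\neq0$ with $\psi(0)=\psi'(0)=0$, since parity supplies one of these conditions.
It solves $(F(J)+D)\psi=\Lambda\psi$ with $\Lambda=\Lambda_n-F_2>0$.

Put $\psi_j=J^j\psi$.
Integrals without limits run over $x>0$.
From $\psi_j''=x^2\psi_j-\psi_{j+1}$ we get
\begin{equation}\label{ibp}
\int(\psi_i'\psi_{j+1}+\psi_{i+1}\psi_j')=\psi_i'(0)\psi_j'(0)-2\int x\psi_i\psi_j .
\end{equation}
Multiply the eigenvalue equation by $2\psi'$, and use Eq.~\eqref{ibp} for $(i,j)=(0,0)$, $(0,1)$, $(0,2)$, $(1,1)$.
The result is
\begin{align}
\Pi&\equiv F_2\psi_1(0)^2+F_3\big(2\psi_1(0)\psi_2(0)+\psi_1'(0)^2\big)\nonumber\\
&=\int\big[(2F_1x+D')\psi^2+4F_2x\psi\psi_1+4F_3x\psi\psi_2+2F_3x\psi_1^2\big].
\end{align}
Integration by parts gives $\int x\psi\psi_1=\int x(\psi'^2+x^2\psi^2)$ and $\int x\psi\psi_2=\int x(\psi_1^2+2\psi^2)$.
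Hence
\begin{equation}\label{Pilow}
\Pi\ge\int(tx+zU')\psi^2>0 .
\end{equation}

{\it Green functions.}
Let $\re\mu\le0$ and $k=|\mu|^{1/2}\ge2$.
Let $y$ solve $Jy=\mu y$ and decay at $+\infty$, and put $I(x)=\int_x^\infty(|y'|^2+k^2|y|^2)$.
We have $-y'\bar y=\int_x^\infty(|y'|^2+(x^2-\mu)|y|^2)$.
The angle between $1$ and $-\mu$ is at most $\pi/2$, so $I\le\sqrt2\,|yy'|\le-I'/(\sqrt2k)$.
Also $k|y|^2\le I$.
Therefore
\begin{equation}
k|y(x)|^2\le I(x')e^{-\sqrt2k(x-x')}\qquad(x\ge x').
\end{equation}
Apply this on both sides of $x'$ to the kernel of $R=(J-\mu)^{-1}$ on the full line.
The sum $\Sigma$ of the two integrals $I$ obeys $2k|R(x',x')|^2\le\Sigma\le\sqrt2|R(x',x')|$, so $\Sigma\le1/k$.
At $x'=0$ the two integrals are equal.
Thus
\begin{equation}\label{green}
|R(x,x')|\le\frac1ke^{-k|x-x'|/\sqrt2};\qquad |R(0,x)|\le\frac1{\sqrt2k}e^{-k|x|/\sqrt2}.
\end{equation}
Next normalize $y(0)=1$.
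Testing $Jy=\mu y$ against $e^{-kx}$ gives
\[
|y'(0)|^2\le I(0)\int\big(k^2+k^{-2}(x^2+k^2)^2\big)e^{-2kx}\le2kI(0).
\]
With $I(0)\le\sqrt2|y'(0)|$, we find $I(0)\le4k$.
For an odd function $v$ we have $(Rv)'(0)=\int yv$, and so
\begin{equation}\label{greenodd}
|(Rv)'(0)|\le2\int e^{-kx/\sqrt2}|v| .
\end{equation}

{\it An upper bound.}
Assume first that $F_3>0$.
Let $\mu_0$ be the positive root of $F(\mu)=\Lambda$.
The other roots $\mu_1,\mu_2$ solve
\[
F_3\mu^2+(F_2+F_3\mu_0)\mu+q=0;\qquad q=F_1+F_2\mu_0+F_3\mu_0^2 .
\]
They have negative real parts.
Put $k_i=|\mu_i|^{1/2}$, with $k_1\le k_2$.
Then $F_3k_1^2k_2^2=q$ and $\mu_0\le k_1k_2$.
If the roots are not real, then $k_1^4\ge F_1/F_3$.
If they are real, $F(\mu_1)>0$ gives $k_1^2\ge F_1/F_2$.
In both cases Eq.~\eqref{Fs} yields
\begin{equation}\label{kbig}
k_1^{-4}\le\frac{t}{180F_1}\le\frac1{90}.
\end{equation}

Let $\varphi=(J-\mu_0)\psi$ and $R_i=(J-\mu_i)^{-1}$.
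The eigenvalue equation becomes $F_3\varphi=-R_1R_2D\psi$.
It follows that $2F_3J\varphi+(F_2+F_3\mu_0)\varphi=-(R_1+R_2)D\psi$.
Hence
\begin{equation}
\Pi=\begin{cases}F_3\mu_0\varphi(0)^2-\varphi(0)\big((R_1+R_2)D\psi\big)(0),&n\text{ even};\\
F_3\varphi'(0)^2,&n\text{ odd}.\end{cases}
\end{equation}
Put $\kappa=k_1/\sqrt2$ and $\cN=\int(1+\kappa x)e^{-\kappa x}|D\psi|$.
The convolution of $e^{-k_1|x|/\sqrt2}$ and $e^{-k_2|x|/\sqrt2}$ is at most $2\sqrt2\,(1+\kappa|x|)e^{-\kappa|x|}/(k_1+k_2)$.
Eqs.~\eqref{green} and \eqref{greenodd} then give
\[
|(R_iD\psi)(0)|\le\frac{\sqrt2\,\cN}{k_i};\quad
|\varphi(0)|\le\frac{4\cN}{F_3k_1k_2(k_1+k_2)};\quad
|\varphi'(0)|\le\frac{4\sqrt2\,\cN}{F_3k_2(k_1+k_2)} .
\]
So $\Pi\le(4+4\sqrt2)\cN^2/q$ for even $n$, and $\Pi\le8\cN^2/q$ for odd $n$.

If $F_3=0$, only $\mu_1$ is present.
Then $F_2k_1^2=q$, Eq.~\eqref{kbig} still holds, and $F_2\varphi=-R_1D\psi$ gives $\Pi=F_2\varphi(0)^2\le2\cN^2/q$.
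In every case,
\begin{equation}\label{Piup}
\Pi\le10\,\cN^2/F_1 .
\end{equation}

{\it The contradiction.}
Let $\tilde U=g_2x^4+g_3x^6$.
Since $0\le g_1\le1$, we have $D^2\le z^2(x^4+\tilde U^2)$.
Also $U'\ge4\tilde U/x$.
Thus $D^2/(tx+zU')\le z^2x^3/t+zx\tilde U/4$.
The integrals of $x^j(1+\kappa x)^2e^{-2\kappa x}$ for $j=3,5,7$ are $15/k_1^4$, $525/(2k_1^6)$, and $8505/k_1^8$.
The Cauchy--Schwarz inequality and Eqs.~\eqref{Pilow}, \eqref{kbig}, and \eqref{Piup} give
\[
1\le\frac{10}{F_1}\bigg[\frac{15z^2}{tk_1^4}+\frac z4\Big(\frac{525g_2}{2k_1^6}+\frac{8505g_3}{k_1^8}\Big)\bigg]
\le\frac56+\frac52\,(0.04+0.02)=\frac{59}{60},
\]
where we used $z\le F_1$.
This is impossible.
\end{proof}

\section{Spectrum for Complex $z$}

\subsection{High Levels}

Near the $n$-th level, the perturbation is of order $n$ level spacings.
A norm estimate therefore continues $\cE(z)$ only over a distance of order $1/n$.
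We reach a fixed distance through a quantization condition.
We use the WKB method in the Bargmann representation \cite{Voros} and a deformation of the weight \cite{MS}.
Related Bohr--Sommerfeld rules are proved in Refs.~\cite{Rouby,Duraffour,DL}.
We give a direct proof because we need uniformity as $z\to1$, where the order of the operator drops.

\begin{lemma}\label{high}
There are constants $h_0,\rho_0,c_0>0$ with the following property.
For $h\le h_0$ and $z_0\in[0,1]$, there is a holomorphic function $\hE$ on $|z-z_0|<\rho_0$ with $|\hE|\le5$ and $|\hE(z_0)-\cE(z_0)|\le Ce^{-c/h}$.
For $z\in\Omega\cup\{1\}$ in this disc, every eigenvalue of $hL(z)$ within $c_0h$ of $\hE(z)$ is within $Ce^{-c/h}$ of $\hE(z)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{size}, the data $(z_0,\cE(z_0),G_j)$ stay in a compact set.
It suffices to work near one point $(z^0,E^0,G_j^0)$ of this set.
Let $P^0$ be the symbol at this point with $h=0$.
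We take $z,E,G_j$ within a small distance $\rho$ of the point, and $h<\rho^2$.

{\it The classical curve.}
The real function $P^0(w,\bar w)$ grows from $0$ to $\infty$ along each ray, with positive derivative.
Hence $\Gamma=\{P^0(w,\bar w)=E^0\}$ is a closed curve transverse to the rays, and $\partial_\xi P^0\ne0$ on it.
The implicit function theorem gives a holomorphic $\xi^0(w)$ near $\Gamma$, with $P^0(w,\xi^0)=E^0$ and $\xi^0=\bar w$ on $\Gamma$.

The function $\Psi^0=|w|^2/2-\re\int^w\xi^0dw$ has zero gradient on $\Gamma$, so it is single-valued.
Its Laplacian is 2, so its second radial derivative is positive on $\Gamma$.
Choose thin annuli $\cA_1\Subset\cA_2\Subset\cA_3$ around $\Gamma$, each a union of radial segments through $\Gamma$.
On the closure of $\cA_3$ we may assume that $\Psi^0$ decreases along the rays toward $\Gamma$.
We may also assume that $\partial_\xi P^0(w,\xi^0)$ and $Q^0(w,\bar w)$ do not vanish there, where $Q^0=(P^0-E^0)/(\xi-\xi^0)$.

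{\it Factorization.}
For a holomorphic $\eta(w)$, put $\mathcal R(\eta)=P(w,h\partial+\eta)1-E$.
This equals $P(w,\eta)-E$ plus terms that contain a factor $h^k\partial^k\eta$ with $k\ge1$.
Starting from $\xi^0$, iterate
\[
\eta\mapsto\eta-\mathcal R(\eta)/\partial_\xi P^0(w,\xi^0).
\]
At each step, shrink the domain by a distance $C_2h$.
The first step changes $\eta$ by $O(\rho)$.
By Cauchy's estimate, the map has Lipschitz constant $O(\rho+1/C_2)$ between the successive supremum norms, on functions within $O(\rho)$ of $\xi^0$.
We make this constant less than $1/2$.
After $\lfloor c/h\rfloor$ steps we have a function $\eta$ near the closure of $\cA_2$, holomorphic in $(w,z,E)$, with
\begin{equation}
\eta=\xi^0+O(\rho);\qquad\mathcal R(\eta)=O(e^{-c/h}).
\end{equation}
Division of differential operators gives
\begin{equation}\label{factor}
P(w,h\partial)-E=Q(w,h\partial)(h\partial-\eta)+\mathcal R(\eta);\qquad Q=Q^0+O(\rho).
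\end{equation}
The remainder is identified by applying both sides to $e^{S/h}$, where $S'=\eta$.
Define the action
\[
\mathcal I(z,E)=\frac1{2\pi i}\oint_\Gamma\eta\,dw .
\]

{\it The weight.}
The closed form $\re[(\eta-\xi^0)dw]+(\im\mathcal I)\,d\arg w$ is $O(\rho)$ and has zero period.
Let $\chi$ be a primitive of size $O(\rho)$, multiplied by a fixed cutoff that equals 1 on $\cA_1$ and is supported in $\cA_2$.
On $\cA_1$ we have, up to a constant,
\begin{equation}\label{Psi}
\Psi\equiv\Phi-\re S=\Psi^0+(\im\mathcal I)\arg w .
\end{equation}
Choose a small constant $\ell$, and then $\rho\ll\ell$.
Let $E$ be an eigenvalue with eigenfunction $f$, normalized so that $|f|e^{-\Phi/h}$ has maximum 1.
By Eq.~\eqref{loc} with $\theta=\ell$, the maximum is attained at some $w_*\in\cA_1$.

Put $\tilde f=(h\partial-\eta)f$.
Eq.~\eqref{cauchy} shows that $|\tilde f|e^{-\Phi/h}\le C$ on $\cA_2$.
Eq.~\eqref{factor}, together with Eq.~\eqref{cauchy} for $Q$, gives
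\[
|\tilde f|e^{-\Phi/h}\le Ce^{-c/h}+C\ell\sup_{\rm disc}|\tilde f|e^{-\Phi/h}
\]
whenever the disc of radius $h/\ell$ lies in $\cA_2$.
We take $C\ell\le1/2$.
Starting in $\cA_1$, we can iterate this inequality a number of times proportional to $1/h$.
Hence $|\tilde f|e^{-\Phi/h}\le Ce^{-c/h}$ on $\cA_1$.

{\it Quantization.}
Go radially from $w_*$ to $\Gamma$, once around $\Gamma$, and radially back.
Choose the direction in which $(\im\mathcal I)\arg w$ does not increase.
By Eq.~\eqref{Psi}, $\Psi\le\Psi(w_*)$ along this loop.
The function $fe^{-S/h}$ starts with modulus $e^{\Psi(w_*)/h}$.
Its derivative $\tilde fe^{-S/h}/h$ is at most $Ch^{-1}e^{-c/h}e^{\Psi(w_*)/h}$ in modulus.
Since $f$ is single-valued, the loop multiplies $fe^{-S/h}$ by $e^{\mp2\pi i\mathcal I/h}$.
Therefore each eigenvalue near $E^0$ satisfies
\begin{equation}\label{BS}
\mathrm{dist}\big(\mathcal I(z,E),h\mathbb Z\big)\le Ce^{-c/h}.
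\end{equation}

On $\Gamma$ we have $P(w,\eta)=E+O(h)$.
For $z$ and $E$ within $\rho/2$ of the reference point, Cauchy's estimate gives $\partial_z\mathcal I=O(1)$ and
\[
\partial_E\mathcal I=\frac1{2\pi i}\oint_\Gamma\frac{dw}{\partial_\xi P^0}+O(\rho)=\frac{T_0}{2\pi}+O(\rho).
\]
Here $T_0>0$ is the period of the flow $\dot w=i\partial_\xi P^0(w,\bar w)$ on $\Gamma$.
Thus $\mathcal I$ is bi-Lipschitz in $E$.
Let $jh$ be the point of $h\mathbb Z$ nearest to $\mathcal I(z_0,\cE(z_0))$.
For data in a smaller neighborhood of the reference point, $\mathcal I(z,\hE(z))=jh$ defines $\hE$ on a disc of fixed radius.
Eq.~\eqref{BS} gives both claims.
\end{proof}

We deduce a uniform gap.
For $h\le h_0$, the distance from $\cE(z_0)$ to the other eigenvalues of $hL(z_0)$ is either at most $2Ce^{-c/h}$ or at least $c_0h/2$.
This distance is continuous in $z_0$, and it is at least $2h$ at $z_0=0$.
After decreasing $h_0$, the second case must hold on all of $[0,1]$.
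For the finitely many remaining levels, we use Lemmas~\ref{size} and \ref{simple} on the compact set defined by Eq.~\eqref{gapeq}.
Hence there is a constant $0<\Delta\le1$ with
\begin{equation}\label{gap}
|\Lambda_j(z)-\Lambda_n(z)|\ge\Delta\qquad(j\ne n,\ 0\le z\le1).
\end{equation}

\subsection{The Physical Point}

We do not continue $\cE$ to a full disc around $z=1$.
Instead we compare it with a function that is holomorphic on such a disc.

\begin{lemma}\label{domain}
For small $\delta$, the function $\cE$ extends holomorphically to $\Omega$, with $|\cE|\le C$.
For every $0<r<\delta$ there is a holomorphic function $\cE_r$ on $|z-1|<r$, with $|\cE_r|\le C$ and
\begin{equation}\label{near}
|\cE(z)-\cE_r(z)|\le C\exp(-cr^{-\beta})\qquad(z\in\Omega\cup\{1\},\ |z-1|<r).
\end{equation}
\end{lemma}

\begin{proof}
Define $M$ by $r=c_1M^{1-m}$, where $c_1$ is a small constant.
Then $M^\sigma$ is a constant times $r^{-\beta}$.

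{\it The disc $|z-1|<r$ when $M\ge C_1\nu$.}
Write $L(z)/z=L_1+\tau L_0$ with $\tau=(1-z)/z$, and put $L_0^M=L_0\,1_{J\le M}$.
The bounds $G_j\le1$ and Eq.~\eqref{lower} give
\[
0\le L_0^M\le C(M/\nu)^{m-1}J\le C(M/\nu)^{m-1}(L_1+\nu).
\]
Let $\Delta/4\le|\mu-\Lambda_n(1)|\le\Delta/2$.
By Eq.~\eqref{gap}, $L_1+\nu\le C\nu|L_1-\mu|$.
Hence
\[
\big\|\tau|L_1-\mu|^{-1/2}L_0^M|L_1-\mu|^{-1/2}\big\|\le Cc_1\nu^{2-m}\le\tfrac12
\]
on the full disc.
The Neumann series bounds the resolvent of $L_1+\tau L_0^M$ at $\mu$ by $8/\Delta$.
This operator therefore has exactly one eigenvalue $\mu_M(\tau)$ within $\Delta/2$ of $\Lambda_n(1)$.
It is simple, holomorphic, and within $\Delta/4$ of $\Lambda_n(1)$.
The maximum principle in $\mu$ gives
\[
|\mu-\mu_M|\,\big\|(L_1+\tau L_0^M-\mu)^{-1}\big\|\le8\qquad(|\mu-\Lambda_n(1)|\le\Delta/2).
\]

Now let $z\in\Omega$, and let $\mu$ be an eigenvalue of $L_1+\tau L_0$ in this range.
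Its normalized eigenvector satisfies $(L_1+\tau L_0^M-\mu)\psi=-\tau L_01_{J>M}\psi$.
Lemma~\ref{tail} yields $|\mu-\mu_M|\le C\exp(-cM^\sigma)$.
We enlarge $C_1$ so that this is below $\Delta/8$.
Then no eigenvalue meets the circle $|\mu-\Lambda_n(1)|=\Delta/2$.
The circle encloses exactly one eigenvalue for real $z$ near 1, and hence for all $z\in\Omega$ in the disc.
This continues $\cE$ and proves Eq.~\eqref{near} with $\cE_r=hz\mu_M$.

{\it Continuation for $h>h_0$.}
The choice $M=C_1/h_0$ continues $\cE$ to the part of $\Omega$ within a fixed distance $r_1$ of 1.
For $0\le z_0\le1-r_1/2$ we have $\pm(L_1-L_0)\le(8/r_1)L(z_0)$ and $\Lambda_n(z_0)\le4/h_0$.
Eq.~\eqref{gap} and the same Neumann series give a bounded continuation to a disc of fixed radius around $z_0$.

{\it Continuation for $h\le h_0$.}
By Lemma~\ref{high}, no eigenvalue meets the circle of radius $c_0h/4$ around $\hE(z)$.
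The circle encloses exactly one eigenvalue for real $z\le1$ near $z_0$.
This continues $\cE$ to the part of $\Omega$ near $z_0$, with $|\cE-\hE|\le Ce^{-c\nu}$.

We take $\delta$ smaller than all these radii, including $r_1$.
The continuations in the discs of radius $\delta$ agree on overlaps, because they agree on real intervals.
It remains to prove Eq.~\eqref{near} when $M<C_1\nu$.
Then $\nu>M/C_1\ge1/h_0$.
We take $\cE_r=\hE$ with $z_0=1$, and the error is at most $Ce^{-cM/C_1}$.
\end{proof}

\section{Convergence for the Weighted Series}
\label{sec:weights}

We now prove Theorem~\ref{conv}.
The Taylor coefficients of $\gamma\nu\cE(z)/2$ at $z=0$ are the $E_n^{(k)}$, and its value at $z=1$ is $E_n$.
By Eq.~\eqref{map}, the weighted sum equals $\gamma\nu S_K/2$, where
\begin{equation}\label{SK}
S_K=\frac1{2\pi i}\oint\frac{\cE(z_K(u))}{u^{K+1}(1-u)}\,du
\end{equation}
and the contour is a small circle around 0.
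Since $\cE(1)\ge c$, it suffices to bound $S_K-\cE(1)$.
Lemma~\ref{domain} bounds each Taylor coefficient of $\cE$ uniformly.
We can therefore absorb finitely many $K$ into the constant and assume $1/K\ll s\ll s_0\ll1$.

{\it The image of the map.}
Put $v=1-u$.
For $|u|\le1+\epsilon s$, both $v+s$ and $v+s_0$ have positive real parts, and
\begin{equation}\label{prod}
1-z_K=c_K\,(v+s_0)^b\,\frac{v}{v+s_0}\Big(\frac{v+s}{v+s_0}\Big)^{a-1},
\end{equation}
where $c_K>0$ tends to 1.
For $|v|\le\sqrt{s_0}$, both fractions have modulus at most 1.
Then $|1-z_K|\le c_K(2\sqrt{s_0})^b$, which tends to 0.
For $\sqrt{s_0}\le|v|\le3$, we have $1-z_K=|v|^b(1+o(1))$.
Hence $z_K(u)$ is within $\delta$ of $[0,1]$ for large $K$.

If $\im v\ge0$, then $0\le\arg(v+s_0)\le\arg(v+s)\le\arg v$.
Eq.~\eqref{prod} and its complex conjugate give $|\arg(1-z_K)|\le a|\arg v|$.
If $|u|<1$ or $|v|\ge s$, then $|\arg v|\le\pi/2+\arcsin\epsilon$.
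By the choice of $\epsilon$, these points are mapped into $\Omega$.
If $|v|\le s$, then
\begin{equation}
|1-z_K|<r\equiv Cs^as_0^{-2}=K^{-a/(1+a\beta)+o(1)} .
\end{equation}

{\it The contour.}
We move the contour in Eq.~\eqref{SK} to the boundary of
\[
\{|u|\le1-1/K\}\cup\{|u|\le1+\epsilon s,\ |v|\ge s\}.
\]
It consists of a long arc of $|u|=1+\epsilon s$ and a notch in $|v|\le s$.
The long arc contributes at most $CKe^{-cKs}$.
On the notch we have $|u|^{-K-1}\le C$ and $|v|\ge1/K$.
By Eq.~\eqref{near}, replacing $\cE$ by $\cE_r$ there costs at most $CK\exp(-cr^{-\beta})$.

The function $\cE_r(z_K(u))$ is holomorphic for $|v|\le s$ and $|u|\le1+\epsilon s$.
We can therefore push the notch across the pole $u=1$ to the short arc of $|u|=1+\epsilon s$.
The pole gives $\cE_r(1)$, and the short arc contributes at most $CKe^{-cKs}$.
Using Eq.~\eqref{near} at $z=1$, we obtain
\begin{equation}
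|S_K-\cE(1)|\le CK\big[\exp(-cKs)+\exp(-cr^{-\beta})\big].
\end{equation}
Both $Ks$ and $r^{-\beta}$ equal $K^{a\beta/(1+a\beta)+o(1)}$.
This proves Theorem~\ref{conv}.\hfill$\square$

\section{Divergence for the Unweighted Series}

We now prove Theorem~\ref{div}.
The obstruction comes from negative $z$, as it does in some divergent M{\o}ller--Plesset series \cite{Chr}.
In this section $n$ and $\gamma$ are fixed, Eq.~\eqref{gapeq} is not used, and $2m\in\{4,6\}$ is the degree of $U$.
Put
\[
B=\binom{2m}{m};\qquad z_*=\frac{B}{4^m-B}.
\]
Thus $z_*=3/5$ or $z_*=5/11$.
Suppose that the series for the eigenvalue of $L(z)$ converges to a function $\Lambda(z)$ on $|z|<R$, with $z_*<R<1$.
We will show that the eigenvector would then decay too quickly in the Fock space.

{\it The recurrence.}
The eigenvalue equation is a recurrence of order $2m$ for $c_j=\langle n+2j|\psi\rangle$, together with $m$ boundary conditions from the first rows.
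Its outer coefficients do not vanish for $z\ne0$.
For large $k$,
$\langle k+2l|x^{2m}|k\rangle\sim(k/2)^m\binom{2m}{m+l}$, with an expansion in $1/k$.
The characteristic roots $\zeta$ therefore solve
\begin{equation}
y^m=B\Big(1-\frac1z\Big);\qquad y=\zeta+2+\frac1\zeta .
\end{equation}
Each $y$ gives a pair $\zeta,1/\zeta$ with $|\zeta|\le1$, and $|\zeta|+1/|\zeta|=(|y|+|y-4|)/2$.
At fixed $|y|$, the modulus $|\zeta|$ thus decreases strictly with $|\arg y|$.
On the slit disc $\mathcal D=\{|z|<R\}\setminus[0,R)$, exactly one root has $|\arg y|<\pi/m$.
Ordering the roots by $|\arg y|$ gives $1\ge|\zeta_1|>|\zeta_2|\ge\cdots$.

We use two standard facts about such recurrences \cite{BL,Elaydi}.
\begin{enumerate}
\item[(i)] If no root has modulus $\varrho$, the solutions that are $O(\varrho^j)$ form a space whose dimension is the number of roots of smaller modulus.
These solutions are obtained by a contraction from the variation-of-constants formula, so they locally have a basis holomorphic in $z$.
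\item[(ii)] If the roots are simple, there is a basis of solutions $\zeta^jj^{\kappa}(1+o(1))$, with one complex exponent $\kappa$ for each root.
\end{enumerate}
We call a solution {\it fast} if $\limsup|c_j|^{1/j}\le|\zeta_2|$.
By (i), the fast solutions form a space of dimension $m-1$ on $\mathcal D$.

{\it The eigenvector is fast.}
For non-real $z$, the numbers $z$ and $1-z$ lie in a common open half-plane.
Hence $L(z)$ is a holomorphic family with compact resolvent on the upper half-disc, as in Sec.~\ref{sec:method}.
The number $\Lambda(z)$ is an eigenvalue for small $z$, and so throughout the half-disc \cite[Ch.~VII, \S1]{Kato}.
For a normalized eigenvector, the real and imaginary parts of $\Lambda=\langle L_0\rangle+z\langle L_1-L_0\rangle$ give
\begin{equation}
\langle L_0\rangle=\re\Lambda-\re z\,\frac{\im\Lambda}{\im z}.
\end{equation}
Since $\Lambda$ is real on the real axis, this stays bounded as $z$ approaches a point of $(-R,-z_*)$.
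By compactness, we obtain at that point a non-zero solution of the recurrence and the boundary conditions with $\sum_{j\ge1} j^m|c_j|^2<\infty$.

At such a point $0<y_1<4$.
Thus $\zeta_1=e^{i\vartheta}$ with $0<\vartheta<\pi$, and all the roots are simple.
The matrix $L$ is real and symmetric, so the current $\im\sum_{i\le j<l}\bar c_iL_{il}c_l$ of any solution is independent of $j$ for large $j$.
For the solutions $e^{\pm ij\vartheta}j^\kappa(1+o(1))$, it is asymptotic to a non-zero constant times
\[
j^{m+2\re\kappa}\sum_{l=1}^ml\binom{2m}{m+l}\sin l\vartheta=j^{m+2\re\kappa}\,m\sin\vartheta\,(2+2\cos\vartheta)^{m-1}.
\]
Hence $\re\kappa=-m/2$.
For a non-zero combination of these two solutions, $j^m(|c_j|^2+|c_{j+1}|^2)$ does not tend to zero.
Our solution therefore contains neither them nor the growing solutions, and it is fast.

A non-zero fast solution obeys the boundary conditions exactly when a locally holomorphic $m\times(m-1)$ matrix has rank below $m-1$.
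Its maximal minors vanish on $(-R,-z_*)$, and hence on the connected set $\mathcal D$.
Near $z=0$ the eigenvalue is simple, with a holomorphic eigenvector normalized by $c_0=1$.
We conclude that this eigenvector is fast for all small $z\in\mathcal D$.

{\it The eigenvector cannot be fast.}
The lowest order at which $|n+2mj\rangle$ appears is $z^j$:
\[
c_{mj}(z)=b_jz^j+O(z^{j+1});\qquad
b_j=\prod_{i=1}^j\frac{\langle n+2mi|L_1|n+2m(i-1)\rangle}{d(\nu)-d(\nu+4mi)} .
\]
The factors are non-zero and tend to $-1/B$.
Denote the average over a small circle $|z|=r$ by an overline, and put $\varrho=(r/B)^{1/m}$.
Jensen's formula gives $\overline{\ln|c_{mj}|}\ge\ln|b_j|+j\ln r$.
The $c_j$ are uniformly bounded on the circle.
Dividing by $mj$ and applying Fatou's lemma, we find
\begin{equation}\label{jensen}
\overline{\ln|\zeta_2|}\ge\ln\varrho .
\end{equation}

On the other hand, $\zeta=(1+\zeta)^2/y$ gives
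\[
\ln|\zeta|=-\ln|y|+\re\Big(\frac2y+\frac3{y^2}\Big)+O(|y|^{-3}).
\]
The average of $-\ln|y|$ is exactly $\ln\varrho$.
Up to $O(r)$, the angle $|\arg y_2|$ is uniformly distributed on $(\pi/m,2\pi/m)$.
Therefore
\begin{equation}
\overline{\ln|\zeta_2|}-\ln\varrho=
\begin{cases}-\dfrac4\pi\varrho+O(\varrho^2),&m=2;\\[8pt]
-\dfrac{9\sqrt3}{2\pi}\varrho^2+O(\varrho^3),&m=3.\end{cases}
\end{equation}
This contradicts Eq.~\eqref{jensen} for small $r$.
The radius of convergence is at most $z_*$, which proves Theorem~\ref{div}.\hfill$\square$

\section{Outlook}

The accuracy of the second order does not come from a convergent series.
Nevertheless, the adaptive coefficients determine the exact spectrum, and one set of weights recovers every level at every coupling with the same bound.
The adaptive choice of $\gamma$ makes this possible, because it confines the rescaled couplings of all levels to one compact set.

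We did not evaluate the constant $C$, since parts of the proof use compactness.
Theorem~\ref{conv} therefore does not say at which order the weighted sum first improves on the tables of Refs.~\cite{Ma2,Ma3}.
The slow decrease of $b$ serves only to avoid an explicit value of $\delta$, and the same proof works for any sufficiently small fixed $b$.
An explicit domain $\Omega$ would allow weights that are better suited to low orders.
For potentials of higher degree, the main missing step is an analog of Lemma~\ref{simple} for the low levels.

\end{document}
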